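# Reinforced quantum annealing reaches the algorithmic threshold of the planted p-spin model at constant gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reinforcement adds to an annealing Hamiltonian a term that favors the likely configurations of the current state. Numerical and mean-field studies suggest that it widens the energy gap and removes the first-order transition of the ferromagnetic p-spin model. We give rigorous and more general results in both directions. For every energy function, exact entropic reinforcement of strength $r$ yields a gap of at least $2r$ at every stable self-consistent state. We then study the p-spin model with a hidden ground state and Gaussian noise of size $\nu$ on unit couplings. Standard annealing has an exponentially small gap on this model. Reinforced annealing keeps a gap of at least 1 and finds the exact ground state for every $p\ge3$ and every $\nu=O(N^{p/4})$. Its cost is polynomial, including all copies and measurements. The exponent $p/4$ is the conjectured limit of all polynomial-time algorithms.

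## I. Introduction

A first-order transition makes the gap of a quantum annealer exponentially small. The ferromagnetic p-spin model with $p\ge3$ is the standard example [2]. Proposed remedies include non-stoquastic terms, inhomogeneous driving, reverse annealing and self-consistent transverse fields [3]. These studies treat uniform $p$-spin couplings, whose ground state is known in advance.

Ramezanpour [1] proposed to reinforce the Hamiltonian with an entropy of the current state. That work reports larger gaps in small simulations and, in a product-state calculation, a continuous transition for the uniform p-spin model. Later work applies reinforcement to noisy quantum search and identifies the cost of evaluating the reinforcement as its main limitation [4]. Iterated bias fields [5] are a closely related heuristic.

A more demanding test is the planted p-spin model, also called tensor PCA [6]. A hidden configuration contributes $\pm1$ to each coupling, and each coupling carries noise of size $\nu$. The known thresholds are as follows.

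- Gradient descent, Langevin dynamics and message passing work up to $\nu\approx N^{1/2}$ [7,8].
- Spectral methods reach $N^{p/4}$ [6,9]. So do averaged classical dynamics [10] and Hastings' phase-estimation algorithm [11], up to logarithmic factors.
- The Kikuchi hierarchy reaches any constant multiple of $N^{p/4}$ in polynomial time [8,12]. Low-degree bounds indicate that the exponent cannot be improved [13].
- One layer of QAOA needs $\nu=O(1)$. Heuristic calculations limit every fixed depth to $\nu=o(N^{1/2})$, unless the tensor is first unfolded classically [14].

We prove that reinforced annealing covers the whole range $\nu=O(N^{p/4})$. To our knowledge, this is the first such guarantee for an annealing-type quantum algorithm. The feedback is simple: measured averages become the next fields, with no memory and no classical processing of the couplings. It succeeds because quantum fluctuations write a spectral estimator of the hidden state into the susceptibility of the paramagnet.

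We first prove the general gap bound. We then introduce the planted model and treat one-spin and many-spin reinforcement in turn. Technical estimates are in the appendices.

## II. Results

Let $X_i,Z_i$ be Pauli operators on $N$ spins. Write $Z_U=\prod_{i\in U}Z_i$ and $x_U=\prod_{i\in U}x_i$. An energy function $E$ defines $H_p=E(Z)$, and standard annealing uses
$$H(\tau)=(1-\tau)H_0+\tau H_p,\qquad H_0=-\sum_iX_i .$$
Unmarked norms are Euclidean or operator norms.

### A. A gap for every energy function

Without coarse graining ($\lambda\to\infty$ in [1]), the reinforced Hamiltonian is
$$H_r[\psi]=H(\tau)+r\sum_\sigma S_Q\big(\psi(\sigma)^2\big)|\sigma\rangle\langle\sigma|,\qquad S_Q(y)=\frac{1-y^Q}{Q},$$
with $S_0(y)=-\ln y$. The algorithm replaces $\psi$ by the ground state of $H_r[\psi]$. Call a positive fixed point of this map *self-consistent*. Call it *stable* if the linearized map has no eigenvalue of modulus above 1.

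**Theorem 1.** Let $E$ be arbitrary, $0\le\tau<1$, $r>0$ and $-1/2<Q\le0$. A stable self-consistent state exists. At every such state, the gap of $H_r[\psi]$ satisfies
$$\Delta\ge 2r\big(\max_\sigma\psi(\sigma)^2\big)^{Q}\ge 2r .$$

*Proof.* Let $\Pi$ project onto $\psi^\perp$. Let $L$ be $H_r[\psi]$ minus its ground energy, restricted to $\psi^\perp$. A variation $\delta\psi\perp\psi$ changes the potential by $-2r\psi^{2Q-1}\delta\psi$. By first-order perturbation theory, the linearized map is $2rL^{-1}\Pi\psi^{2Q}$, with $\psi^{2Q}$ a diagonal operator. This map is similar to a positive matrix, so stability is equivalent to
$$L\ge 2r\,\Pi\psi^{2Q}\Pi. \tag{1}$$
The bound on $\Delta$ follows.

For existence, minimize
$$\langle\psi|H(\tau)|\psi\rangle+r\sum_\sigma\int_0^{\psi(\sigma)^2}S_Q(y)\,dy$$
over real unit vectors. Taking absolute values does not increase this functional, so some minimizer is nonnegative. Suppose it has a zero next to a nonzero amplitude. Raising that zero to $\epsilon$ gains hopping energy of order $\epsilon$ and costs $o(\epsilon)$, because $Q>-1/2$. Hence $\psi>0$. Stationarity makes $\psi$ an eigenvector of $H_r[\psi]$, and by Perron–Frobenius it is the ground state. Nonnegativity of the second variation is exactly (1). ∎

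The bound is attained by the uniform state when $E=0$ and $r=(1-\tau)2^{NQ}$. With the scaling $Q=q/N$ of [1], it reads $\Delta\ge2re^{|q|s}$, where $s$ is the min-entropy per spin. This agrees with the advantage of negative $q$ observed there. The second-variation argument is the one familiar from logarithmic Sobolev inequalities [15].

Theorem 1 alone does not give an efficient algorithm. The state has $2^N$ amplitudes to estimate, and it may jump as $\tau$ varies.

Such a jump is present for $p=3$ in the product-state calculation of [1]. The energy minimized there is a smooth even function of $m$, minus $\tau m^3$. At the end of the initial interval on which $m=0$ is a global minimizer, the curvature at $m=0$ must be strictly positive, since otherwise the cubic term would lower the energy. The minimizer therefore leaves zero discontinuously, although the jump can be small. We now analyze the full finite system instead.

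### B. The planted p-spin model

Fix $p\ge3$ and a hidden vector $v\in\{\pm1\}^N$. For each $p$-subset $A$ of spins, set $J_A=v_A+\nu W_A$, with independent standard Gaussians $W_A$. Define
$$E=-P,\qquad P(x)=\frac1d\sum_AJ_Ax_A,\qquad d=\binom{N-1}{p-1}.$$

All our algorithms are covariant under relabeling $\sigma_i\to v_i\sigma_i$, so in the proofs we take $v=\mathbf 1$. Split $P=P_0+P_1$ into signal and noise. Uniformly on $[-1,1]^N$, with $\bar x=N^{-1}\sum_ix_i$,
$$P_0(x)=\frac Np\bar x^{\,p}+O(1),\qquad \partial_iP_0(x)=\bar x^{\,p-1}+O(1/N). \tag{2}$$
Thus $\nu=0$ is the model of [1], up to normalization and a bounded correction.

Let $e=v/\sqrt N$, and define
$$G_{ij}=\sum_{|T|=p-1}J_{T\cup i}\,J_{T\cup j},$$
where $J_{T\cup i}=0$ if $i\in T$. This is the Gram matrix used in tensor unfolding [6]. Below, $C$ denotes constants depending only on $p$.

**Lemma 1.** Fix $c>0$ and let $\nu\le cN^{p/4}$. With probability $1-o(1)$:

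(a) $\|\nabla^2P_1(x)\|\le\zeta:=CcN^{-1/4}$ on $[-1,1]^N$, and $\|\nabla P_1(v)\|_\infty=o(1)$.

(b) $G=\nu^2d\,I+Nd\,(ee^{\mathsf T}+\mathcal R)$ with $\|\mathcal R\|\le Cc^2+o(1)$.

(c) $\|H_p\|\le N$. The ground state is $v$ for odd $p$, and the ground states are $\pm v$ for even $p$.

**Proposition 1.** On this event, the minimum gap of $H(\tau)$ over $0<\tau<1$ is $e^{-\Omega(N)}$. For even $p$, this holds within the spin-flip-symmetric sector.

The proofs are in Appendices A and B. The case $\nu=0$ of Proposition 1 is well known [2].

### C. One-spin reinforcement

A *run* starts in the ground state of $H_0$ and follows the straight line to
$$H_0+gH_p-\sum_ih_iZ_i, \tag{3}$$
where $g$ plays the role of $\tau/(1-\tau)$. It ends by measuring every $Z_i$. A *round* repeats the run and returns estimates $\hat m_i$ of the ground-state magnetizations $m_i(h)$. The next fields are
$$h_i=r\sinh B_i,\qquad B_i=\operatorname{artanh}\hat m_i. \tag{4}$$

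The mean-field reinforcement of [1] at $Q=0$, $\lambda=\infty$ is $h_i=rB_i$. Rule (4) agrees with it to first order. It can also be written $h_i=rf^{-1}(\hat m_i)$, where $f(h)=h/\sqrt{1+h^2}$ is the magnetization of a free spin.

Set
$$g=N^{-p-5},\qquad b=g^2,\qquad \eta=g^5,\qquad \delta=\frac{g^2N}{(p-1)d}.$$
Here $\eta$ is the accuracy of the estimates. The algorithm has two stages.

1. Start from a uniformly random $h$ with $\|h\|=b$. Perform $\lceil16\delta^{-1}\ln N\rceil$ rounds, choosing $r$ each time to restore $\|h\|=b$. Half of the runs in each round use $-h$, and their outcomes are negated.
2. Rescale to $\|h\|=\sqrt N$. Perform $\lceil N/g\rceil$ ordinary rounds with $r=1$, clipping the fields to $[-3N,3N]$. Output the result of one further run.

Stage 2 is carried out from both $h$ and $-h$, and the output of lower energy is returned.

**Theorem 2.** For every $p\ge3$ there is $c_p>0$ with the following property. If $\nu\le c_pN^{p/4}$, then with probability $1-o(1)$ the algorithm returns an exact ground state, and every Hamiltonian it visits is stoquastic with gap at least 1. The evolution time, summed over all runs, is $N^{O(p)}$.

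The proof rests on the response of (3) to its fields.

**Lemma 2.** Suppose $\|H_p\|\le N$. For all real $h$, with $x_i=f(h_i)$,
$$m_i(h)=x_i+gf'(h_i)\,\partial_iP(x)+O(g^2N^2). \tag{5}$$
For unit vectors $u$,
$$\tfrac12\big[m(bu)-m(-bu)\big]=b\chi u+O(N^2b^3), \tag{6}$$
where the susceptibility $\chi$ is symmetric and
$$\chi=I+\frac{g^2}{d^2}\left[\frac{G}{p-1}-\frac{2p+1}{2p^2}\operatorname{diag}G\right]+O(N^4g^3). \tag{7}$$

*Proof.* Let $F$ be minus the ground energy of (3), so that $m=\nabla_hF$. At $g=0$ the spins are independent, with excitation energies $2\omega_i$, where $\omega_i=\sqrt{1+h_i^2}$. The operator $Z_i$ has ground-state mean $x_i$ and off-diagonal element $1/\omega_i$. Hence $P(Z)$ excites the set $U$ with amplitude $\partial_UP(x)\prod_{i\in U}\omega_i^{-1}$. Perturbation theory gives
$$F=\sum_i\omega_i+gP(x)+g^2\sum_{U\ne\emptyset}\frac{[\partial_UP(x)]^2\prod_{i\in U}\omega_i^{-2}}{2\sum_{i\in U}\omega_i}+\cdots .$$
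The first two terms give (5).

For $\chi$ we need the terms quadratic in $h$. The term $gP(x)$ has none, because $p\ge3$. In the last sum:

- Sets with $|U|=p-1$ contribute $h^{\mathsf T}Gh/[2(p-1)d^2]$.
- Sets with $|U|=p$ contribute $-\big(\tfrac1{2p}+\tfrac1{4p^2}\big)\sum_iG_{ii}h_i^2/d^2$.
- Smaller sets contribute only at order $h^4$ and beyond.

Differentiating twice gives (7). The remainders follow from the Cauchy bounds of Appendix C, using $\|H_p\|\le N$ and $\|u\cdot Z\|\le\sqrt N$. ∎

A product-state approximation gives $\chi=I$, which contains no information about $v$. The useful term in (7) comes entirely from fluctuations beyond that approximation.

*Proof of Theorem 2.* We work on the event of Lemma 1.

**Gap and cost.** The Hamiltonian $H_0-h\cdot Z$ has gap at least 2 for every $h$. The gap during a run is therefore at least $2-2gN\ge1$.

For a linear path with gap at least 1 and derivative of norm $\Lambda$, the adiabatic error after time $T$ is $O((\Lambda+\Lambda^2)/T)$ [16]. Here $\Lambda\le4N^2$, so $T=N^5/\eta$ gives error $o(\eta)$. By Hoeffding's inequality, $O(N/\eta^2)$ runs per round make all estimates in all rounds accurate to $\eta$, with probability $1-o(1)$. The total time is $N^{O(p)}$.

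**Stage 1.** Insert Lemma 1(b) into (7). Since $N^4g^3=o(\delta)$,
$$\chi=\chi_0I+\delta\,(ee^{\mathsf T}+\mathcal R'),\qquad \chi_0=1+o(1),\qquad\|\mathcal R'\|\le Cc_p^2+o(1). \tag{8}$$
Choose $c_p$ so that $\|\mathcal R'\|\le1/20$. The top eigenvector $\phi$ of $\chi$ then makes an angle of sine at most $1/19$ with $e$. All other eigenvalues are smaller by a factor of at most $1-\delta/2$.

By (4) and (6), one round maps $u=h/b$ to the normalization of $\chi u+\varepsilon$, where
$$\|\varepsilon\|=O(N^2b^2+\sqrt N\eta/b)=o(\delta N^{-3/2}).$$
The random start has $|\phi\cdot u|\ge1/N$ with probability $1-o(1)$. Lemma 3 in Appendix C shows that $u$ ends within $o(1)$ of $\pm\phi$. So one of the two starts of Stage 2 satisfies
$$\|h^0-v\|\le\sqrt N/10. \tag{9}$$

**Stage 2.** For $|h_i|\le3N$, the first two derivatives of $f^{-1}$ near $f(h_i)$ are $O(N^3)$ and $O(N^5)$. Lemma 1(a) and $\nabla P_1(0)=0$ give $|\partial_iP|\le\sqrt N$. Equations (4) and (5) therefore yield
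$$h_i^{t+1}=h_i^t+g\,\partial_iP(x^t)+O(g^2N^6),\qquad x_i^t=f(h_i^t).$$
The error is $o(g)$.

Write $h^t=\alpha^t+w^t$, where
$$w^0=h^0-\mathbf 1,\qquad w^{t+1}=w^t+g\big[\nabla P_1(x^t)-\nabla P_1(\mathbf 1)\big].$$
By (2) and Lemma 1(a), $\alpha^0=\mathbf 1$ and, uniformly in $i$,
$$\alpha_i^{t+1}=\alpha_i^t+g\big[(\bar x^t)^{p-1}+o(1)\big].$$

Put $a=2^{-p}$. We show by induction that, for $t\le\lceil N/g\rceil$,
$$1+agt\le\alpha_i^t\le1+2gt,\qquad\|w^t\|\le\sqrt N/9. \tag{10}$$
These bounds also show that clipping never acts.

Assume (10) up to time $t$. Since $f$ is increasing and 1-Lipschitz, $x_i^t\ge f(1)-|w_i^t|$. Hence $\bar x^t\ge2^{-1/2}-1/9>1/2$, which gives the bounds on $\alpha^{t+1}$.

If $|w_i^t|\le\alpha_i^t/2$, then $1-x_i^t\le2/\alpha_i^t$. Otherwise $1-x_i^t\le2\le4|w_i^t|/\alpha_i^t$. Therefore
$$\|x^t-\mathbf 1\|\le\frac{2\sqrt N+4\|w^t\|}{1+agt}\le\frac{3\sqrt N}{1+agt}.$$
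The Hessian bound of Lemma 1(a) now gives
$$\|w^{t+1}\|\le\frac{\sqrt N}{10}+3\zeta\sqrt N\sum_{t'\le t}\frac{g}{1+agt'}\le\sqrt N\Big(\frac1{10}+C\zeta\ln N\Big)\le\frac{\sqrt N}9 .$$
This closes the induction.

At the end, every field satisfies $h_i\ge aN-\sqrt N$. The free ground state in these fields yields $v$ with probability $1-O(1/N)$, and the ground state of (3) is within $O(gN)$ of it. By Lemma 1(c), the output is an exact ground state. ∎

Stage 2 used only (9) and $\zeta\ln N\to0$. It therefore works for every fixed $c$.

### D. Many-spin reinforcement

The expansion of $\ln|\psi|^2$ in [1] also contains many-spin terms. Reinforcing these removes the restriction to a small constant.

Split the spins into halves $V_1,V_2$ of sizes $n_1,n_2$, and fix $k\ge p$. Let $\mathcal A$ be the family of $k$-subsets of $V_1$. Let $\mathcal B$ be the family of sets $S\cup t$, where $S\in\mathcal A$ and $t$ is a $(p-2)$-subset of $V_2$. Replace Stage 1 by the following steps, with $g,b,\eta$ suitable inverse powers of $N$.

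1. Start from a uniformly random unit vector $u$ indexed by $\mathcal A$. Use the reinforcement $-b\sum_Uu_UZ_U$ in place of the fields in (3).
2. Measure the correlations $\langle Z_U\rangle$ in the other family, reversing signs in half of the runs as before. Normalize them and use them as the next $u$. Alternate between the two families for polynomially many rounds, ending on $\mathcal A$.
3. Run Stage 1 on $V_1$ with the reinforcement $-\sum_Su_SZ_S$ in place of $H_p$. Rescale the resulting fields to norm $\sqrt{n_1}$.

Repeat with the halves exchanged. Then run Stage 2, with its original parameters, for all four choices of sign on the two halves, and return the best output.

**Theorem 3.** For every $p\ge3$ and every $c>0$, there is $k=O_p(1+c^4)$ with the following property. If $\nu\le cN^{p/4}$, then with probability $1-o(1)$ this algorithm returns an exact ground state, visiting only stoquastic Hamiltonians of gap at least 1. Its total evolution time is $N^{O(k)}$.

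*Proof.* For small $g$ and $b$, the gap and cost estimates are as in Theorem 2. It remains to establish (9).

**Response.** The states $Z_U|+\rangle$ have excitation energies $2|U|$. Consider three perturbations $-z_jZ_{U_j}$ with $U_1\triangle U_2\triangle U_3=\emptyset$. Summing over their six orders in third-order perturbation theory, the coefficient of $z_1z_2z_3$ in $F$ is
$$\frac{|U_1|+|U_2|+|U_3|}{2|U_1||U_2||U_3|}.$$
Let $\gamma>0$ be its value for the sizes $k$, $k+p-2$ and $p$.

Define matrices indexed by $\mathcal A$ as follows:
$$(Y_t)_{S'S}=\begin{cases}J_{(S\triangle S')\cup t},&|S\triangle S'|=2,\\0,&\text{otherwise.}\end{cases}$$
Let $R$ be the vertical stack of these $n=\binom{n_2}{p-2}$ matrices. The response of $\mathcal B$ to $\mathcal A$ vanishes at $g=0$ and equals $g\gamma R/d$ at first order. The reverse response is its transpose.

By the Cauchy bounds of Appendix C, two rounds therefore map $u$ to the normalization of $R^{\mathsf T}Ru+\varepsilon$, where
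$$\|\varepsilon\|\le N^{O(k)}\Big(g+\frac{b^2}g+\frac\eta{gb}\Big).$$
Choosing $g,b,\eta$ successively makes this smaller than any prescribed $N^{-O(k)}$.

**Spectrum.** Write $Y_t=Y+\nu\Xi_t$. Here $Y$ is the adjacency matrix of the Johnson graph on $\mathcal A$, which has degree $D=k(n_1-k)$. The $\Xi_t$ are independent Gaussian matrices with $\mathbb E\,\Xi_t^2=DI$. Appendix D proves that, with probability $1-o(1)$,
$$\Big\|\sum_t(\Xi_t^2-DI)\Big\|\le100D\sqrt{kn}. \tag{11}$$

The sum $\sum_t\Xi_t$ is a compression of a sum of $k$ copies of one $n_1\times n_1$ symmetric Gaussian matrix, acting on different tensor factors. That matrix has entries of variance $n$, so $\|\sum_t\Xi_t\|\le Ck\sqrt{nN}$ with high probability. The cross terms in $\sum_tY_t^2$ are thus $o(nD^2)$, and
$$\frac{R^{\mathsf T}R}{nD^2}=\frac{\nu^2}DI+\Big(\frac YD\Big)^2+\mathcal R,\qquad\|\mathcal R\|\le\frac{Cc^2}{\sqrt k}+o(1).$$
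Choose $k$ so that $\|\mathcal R\|\le\epsilon$, a small absolute constant.

Apply Lemma 3 with initial overlap $N^{-k}$ and relative gap $N^{-p/2}$. Since $N^{-p/2}\nu^2/D=o(1)$, the final vector satisfies
$$u^{\mathsf T}(Y/D)^2u\ge1-2\epsilon-o(1). \tag{12}$$

**Return to single spins.** Let $G^u_{ij}=\sum_Tu_{T\cup i}u_{T\cup j}$. This matrix is positive semidefinite, has trace $k$, and satisfies
$$\mathbf 1^{\mathsf T}G^u\mathbf 1=k+u^{\mathsf T}Yu .$$
The identity holds for every unit $u$, so $Y\ge-k$. The eigenvalues of $Y/D$ thus lie in $[-o(1),1]$, and $Y/D\ge(Y/D)^2-o(1)$.

Let $e_1=\mathbf 1/\sqrt{n_1}$. By (12), $e_1^{\mathsf T}(G^u/k)e_1\ge1-3\epsilon$. As $G^u/k$ is a density matrix,
$$\|G^u/k-e_1e_1^{\mathsf T}\|\le2\sqrt{3\epsilon}.$$

Now use the expansion (7) with $p$ replaced by $k$ and $J/d$ replaced by $u$. Its remainder is $N^{O(k)}g^3$. We obtain (8) on $V_1$, with $\delta=g^2k/(k-1)$ and $\|\mathcal R'\|\le4\sqrt{3\epsilon}+o(1)$. For small $\epsilon$, the analysis of Stage 1 gives fields within $\sqrt{n_1}/10$ of $\pm\mathbf 1$ on $V_1$.

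The same holds on $V_2$. One of the four sign choices therefore satisfies (9), and Stage 2 finishes the proof. ∎

Passing from $k$-spin vectors to single spins through $G^u$ follows the voting-matrix idea of [8].

## III. Conclusion

Exact entropic reinforcement guarantees a size-independent gap at its stable fixed points for every energy function. Measured reinforcement, with polynomially many copies, avoids the exponentially small gap of the p-spin model for every $p\ge3$. It does so even when the ground state is hidden under noise of any fixed multiple of $N^{p/4}$. To our knowledge, no polynomial-time algorithm of any kind tolerates more.

These results have limits. The problem Hamiltonian enters with a polynomially small weight, and the polynomial degrees are large and unoptimized. We claim no speedup over classical spectral methods. Theorem 1 excludes a finite coarse-graining window, and we have not treated the binary perceptron. A natural next question is whether the same threshold can be reached with a coupling $g$ independent of $N$.

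## Appendix A: Estimates on the disorder

We use the fact that a $1/4$-net of the unit sphere with at most $9^N$ points controls the norm of a symmetric matrix within a factor of 2.

**(a)** The Hessian of $P_1$ is affine in each coordinate, so its norm is largest at a corner $\sigma$. For a unit vector $u$, the variable $u^{\mathsf T}\nabla^2P_1(\sigma)u$ is a centered Gaussian. By Cauchy–Schwarz, its variance is at most $p(p-1)\binom{N-2}{p-2}\nu^2/d^2$. A union bound over the corners and the net gives
$$\|\nabla^2P_1\|\le C\nu N^{-(p-1)/2}\le CcN^{-1/4}.$$
Each $\partial_iP_1(\mathbf 1)$ is Gaussian with variance $\nu^2/d=O(N^{-1/2})$, which gives the second claim.

**(b)** For a unit vector $u$, define $(L_uy)_T=\sum_{i\notin T}u_iy_{T\cup i}$. Then
$$u^{\mathsf T}Gu=\|L_u(\mathbf 1+\nu W)\|^2,\qquad\|L_u\|^2\le p,\qquad\|L_u\|_F^2=d.$$
With $d'=\binom{N-2}{p-1}=d(1-O(1/N))$, the signal term is
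$$\|L_u\mathbf 1\|^2=Nd'(e\cdot u)^2+d-d'.$$

The cross term is Gaussian with variance at most $4p\nu^2Nd$. On the net it is therefore at most $C\nu N\sqrt d$.

The Hanson–Wright inequality [17] gives
$$\Pr\big(|\|L_uW\|^2-d|>y\big)\le2\exp\big[-\min(y^2/d,\,y)/C\big].$$
On the net, this deviation is at most $C\sqrt{Nd}$. Dividing by $Nd$,
$$\|\mathcal R\|\le C\Big(\frac\nu{\sqrt d}+\frac{\nu^2}{\sqrt{Nd}}+\frac1N\Big)\le Cc^2+o(1).$$

**(c)** Since $P_1$ and $\nabla P_1$ vanish at 0, part (a) gives $|P_1|\le\zeta N$. Also $|P_0|\le N/p$, so $\|H_p\|\le N$.

Flipping $j\le N/2$ spins of $\mathbf 1$ lowers $P_0$ by at least $2j\binom{N-j}{p-1}/d\ge j/C$. By (a), it changes $P_1$ by $o(j)$. For $j>N/2$ and even $p$, use spin-flip symmetry. For $j>N/2$ and odd $p$, Eq. (2) gives $P\le o(N)$, whereas $P(\mathbf 1)=N/p+o(N)$. ∎

## Appendix B: The gap without reinforcement

Let $m=N^{-1}\sum_iZ_i$ and
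$$\mathcal E_\tau(m)=-(1-\tau)\sqrt{1-m^2}-\tau m^p/p.$$
The total-spin bound $(\sum_iX_i)^2\le N(N+2)-N^2m^2$ and operator monotonicity of the square root give
$$H_0\ge-N\sqrt{1-m^2}-\sqrt{2N}.$$
Product trial states bound the ground energy $E_0$ from above. Together with (2) and $|P_1|=o(N)$, this yields
$$H(\tau)-E_0\ge N\big[\mathcal E_\tau(m)-\min\mathcal E_\tau\big]-o(N).$$

Let $\mathcal I=\{1/32\le|m|\le1/16\}$ and take $m\in\mathcal I$.

- If $1-\tau\ge1/(4p)$, then $\mathcal E_\tau(m)-\mathcal E_\tau(0)\ge m^2/(16p)$.
- Otherwise, $\mathcal E_\tau(m)-\mathcal E_\tau(1)\ge1/(2p)$.

Hence $H(\tau)-E_0\ge\kappa N$ on states supported in $\mathcal I$, with $\kappa>0$ independent of $\tau$.

For the positive ground state $\psi$ and any real function $w$,
$$\langle w\psi|H(\tau)-E_0|w\psi\rangle=(1-\tau)\sum_{\{\sigma,\sigma'\}}\psi(\sigma)\psi(\sigma')\,[w(\sigma)-w(\sigma')]^2, \tag{13}$$
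where the sum runs over hypercube edges. Take $w=\exp[\theta N\operatorname{dist}(m,\mathcal I^c)]-1$. The exponent changes by at most $2\theta$ along an edge, so
$$\kappa N\|w\psi\|^2\le(e^{2\theta}-1)^2N\big(\|w\psi\|^2+1\big).$$
For a small constant $\theta$, this gives $\|w\psi\|\le1$. The weight of $\psi$ within $2/N$ of $|m|=3/64$ is therefore $e^{-\Omega(N)}$, for every $\tau$.

The weight of $\mathcal U=\{|m|>3/64\}$ is continuous in $\tau$. It is $o(1)$ at $\tau=0$ and tends to 1 as $\tau\to1$. Choose $\tau$ at which it equals $1/2$, and put $w=\mathbf 1_{\mathcal U}-1/2$. Then $w\psi$ is orthogonal to $\psi$ and has norm $1/2$. For even $p$ it is also flip-symmetric. By (13), its energy above $E_0$ is $e^{-\Omega(N)}$. ∎

## Appendix C: Perturbation bounds and noisy iteration

Let $H^0$ have gap at least 2, and let $V$ be a possibly non-Hermitian perturbation with $\|V\|\le1/2$. On the unit circle around the ground energy of $H^0$, the resolvent of $H^0+V$ has norm at most 2. The corresponding spectral projector $\Pi$ is analytic in $V$, has rank one, and has norm at most 2. Hence $|\operatorname{tr}\Pi Z_U|\le2$.

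For Hermitian $V$, this trace is the ground-state expectation of $Z_U$. Taking $V=z_1V_1+z_2V_2$, Cauchy's estimate bounds the coefficient of $z_1^jz_2^l$ in $\langle Z_U\rangle$ by
$$2\,(4\|V_1\|)^j\,(4\|V_2\|)^l .$$
Summing the geometric tails gives all the perturbative remainders used above.

**Lemma 3.** Let $M\ge0$ have largest eigenvalue 1, with unit eigenvector $\phi$. Suppose $|\phi\cdot u_0|\ge\alpha\ge N^{-O(1)}$ and $0<\delta<1$. Let $u_{t+1}$ be the normalization of $Mu_t+\varepsilon_t$, where $\|\varepsilon_t\|\le\varepsilon=\alpha\delta/\sqrt N$. After $T=\lceil4\delta^{-1}\ln(N/\alpha)\rceil$ steps, the component of $u_T$ with eigenvalues at most $1-\delta$ has norm $o(1)$.

*Proof.* The overlap $|\phi\cdot u_t|$ falls by at most $2\varepsilon$ per step. Since $T\varepsilon=o(\alpha)$, it stays above $\alpha/2$. Let $\rho_t$ be the norm of the low component divided by this overlap. Then
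$$\rho_{t+1}\le\frac{(1-\delta)\rho_t+2\varepsilon/\alpha}{1-2\varepsilon/\alpha}\le\Big(1-\frac\delta2\Big)\rho_t+\frac{4\varepsilon}\alpha .$$
Thus $\rho_T\le(1-\delta/2)^T/\alpha+8/\sqrt N=o(1)$. ∎

## Appendix D: Proof of the norm bound (11)

We use the trace method, following the approach to Kikuchi matrices in [12] and the parity count in [18].

Let $\Omega=\sum_t(\Xi_t^2-DI)$ and $\ell=\lceil k\ln N\rceil$. By Wick's theorem, $\mathbb E\operatorname{tr}\Omega^{2\ell}$ is a sum over closed walks $S_0,\dots,S_{4\ell}=S_0$ in the Johnson graph, together with pairings of their steps. Paired steps exchange the same two spins.

The steps form $2\ell$ consecutive blocks of two. Centering forbids a pairing within a block. Summing over the labels $t$ gives the weight $n^{c_*}$, where $c_*$ is the number of components into which the pairing joins the blocks.

Call the earlier step of each pair an *opening* and the later one a *closing*. We distinguish four types of step.

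- A *fresh opening* brings in a spin not seen before. It has at most $D$ choices.
- A *stale opening* brings in a spin already seen. It has at most $k(k+2\ell)$ choices.
- A *forced closing* is the last step of a two-block component. It is determined by the step before it.
- Every other closing is *free*.

Fix one of the at most $4^{4\ell}$ sequences of types. Suppose it has $s$ stale openings and $c_2$ forced closings.

To count the choices at a free closing, view the currently unclosed openings as edges of a multigraph on the spins. A fresh opening cannot create a cycle, so this multigraph has cycle rank at most $s$. Its odd-degree vertices are $S\triangle S_0$, where $S$ is the current set. It therefore has at most $2k$ leaves, and the degree-sum formula gives
$$\sum_i(\deg i-2)_+\le2k+2s .$$
A closing must use an edge that meets $S$. Hence it has at most $K=4k+2s$ choices.

Every component other than the $c_2$ two-block components has at least three blocks. Thus $c_*\le\ell-(\ell-c_2)/3$. Since $K=O(\ln N)$ and $n\ge n_2$, for large $N$ we have
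$$n^{c_*}K^{2\ell-c_2}\le(nK)^\ell\,(Kn^{-1/3})^{\ell-c_2}\le(4kn)^\ell\,e^{s\ell/(2k)} .$$
There are at most $N^k$ choices of $S_0$. The fixed sequence of types therefore contributes at most
$$N^k\,(4knD^2)^\ell\left[\frac{k(k+2\ell)\,e^{\ell/(2k)}}{D}\right]^s .$$
The bracket is $O(N^{-1/2}\ln N)$, so it is below 1. Using $N^k\le e^\ell$,
$$\mathbb E\operatorname{tr}\Omega^{2\ell}\le(1024\,e\,knD^2)^\ell .$$
Markov's inequality gives (11) with failure probability at most $3^{-\ell}$. ∎
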